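# Detection and estimation of frequent sparse changes in high dimensional regression: minimax rates without long segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing guarantees for multiple change points in high dimensional regression charge each segment for the whole coefficient vector, through its sparsity, its length or its norm. We show that one need only pay for the coefficients that change. Let $S$ be the total number of coefficient changes along the sample, counting the initial nonzero entries. We construct a one pass estimator whose cumulative squared error, truncated at the noise level $\sigma^2$, is of order $\sigma^2S\log(np)$. This rate is minimax optimal when $p$ is at least a power of $n$. The estimator runs in polynomial time when the coefficients are polynomially bounded. It needs no condition on the number, spacing or sizes of the changes, and it allows heavy tailed errors and an unknown, time varying design covariance. We then show that, after a burn-in period, all change points are recovered if each involves at most $k$ coefficients, has size at least $\kappa$, and lies at distance of order $k\log(np)\{\sigma^2/\kappa^2+n^{o(1)}\}$ from its neighbours. Neither the sparsity nor the Euclidean norm of the regression vector enters this spacing condition.

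**Keywords:** Multiple change points, High dimensional regression, Sparse changes, Minimax rate, Oracle inequality, Online estimation.

## 1 Introduction

High dimensional regression is often applied to data whose coefficients are not stable across the sample. Change point models describe this instability by letting the coefficient vector jump at unknown locations. Lee et al. (2016) studied a single change with the Lasso, and Leonardi and Bühlmann (2016) treated several by dynamic programming and binary segmentation. Kaul et al. (2019) showed that rough initial fits, followed by one $\ell_0$ regularized step, suffice to find the change points. Sharper localization rates and limiting distributions were later obtained by Rinaldo et al. (2021), Wang et al. (2021) and Xu et al. (2024).

We consider the model
$$
y_t=x_t^T\beta_t+\varepsilon_t,\qquad t=1,\dots,n,\tag{1.1}
$$
with deterministic $\beta_t\in\mathbb R^p$ and $n\ge3$. The multiphase model of Kaul et al. (2019) takes this form after conditioning on the change inducing variable and sorting by it. With the convention $\beta_0=0$, define the number of coefficient changes
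$$
S(\beta)=\sum_{t=1}^n\|\beta_t-\beta_{t-1}\|_0 .
$$
If there are $N$ change points and every $\beta_t$ is $s$-sparse, then $S(\beta)\le(2N+1)s$. If each jump involves only $k$ coordinates, then $S(\beta)\le s+Nk$, which can be much smaller.

The methods above fit a sparse regression on each segment, so they need segments of length at least of order $s\log p$. Two approaches exploit sparsity of the jumps instead. The sketching method of Gao and Wang (2022) allows arbitrary coefficient vectors, but needs windows with more than $p$ observations. The covariance scanning of Cho et al. (2024) and Cho and Li (2025) has no such restriction, but the variance of the response replaces that of the noise in its detection condition.

A simple example shows the common limitation. Suppose that $s$ coefficients have magnitude of order $\sigma$, and that every $\Delta$ observations one of them moves by $\sigma$. All of these guarantees then require $\Delta$ to be at least of order $s$. Yet describing one change takes only about $\log p$ bits. The difficulty is to carry information about the unchanged coefficients across many change points, without knowing which coefficients they are and without letting errors accumulate. Dynamic programming over segments does not do this, because the intervals on which different coordinates are constant overlap.

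This article resolves the difficulty with a polynomial time method. We determine the minimax rate of estimation over all paths with at most $S$ coefficient changes, and attain it without knowing $S$. In the example, the average truncated error vanishes as soon as $\Delta\gg\log(np)$ and $n\gg s\log(np)$. We also prove a bound at each individual time and use it to recover every change point. For instance, with $p=n$ and $s=\sqrt n$ in the example, $n^{1-o(1)}$ change points can all be recovered, whereas the earlier conditions allow at most about $\sqrt n$.

Section 2 gives the methodology and assumptions, and Section 3 the main results. Section 4 concerns implementation and Section 5 discusses limitations. Proofs are in Appendix A and auxiliary results in Appendix B.

***Notations.*** We write $\|\cdot\|$ for the Euclidean norm, $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$, and $[z]_r=(z\wedge r)\vee(-r)$. The positive constants $\sigma$, $B$ and $D$ are those of Section 2.2. Put
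$$
\ell(h)=\frac{\|h\|^2}{\sigma^2}\wedge1,\qquad \Lambda=\log\{np(1+B/\sigma)\}.
$$
Positive universal constants are denoted by $c_u$. Positive constants that depend only on $D$ (and on $K$ in Theorem 3.3) are denoted by $c_m$. Both may change from line to line.

## 2 Methodology and Related Work

### 2.1 Proposed methodology

The first algorithm keeps, for each coordinate $j$, a probability distribution $\pi_j$ on the grid
$$
\mathcal G=\{i\sigma/\sqrt n:\ i\in\mathbb Z\}\cap[-2B,2B].
$$
The coordinates interact only through a common residual and a common scale. Set
$$
\alpha=\frac1{np},\qquad \nu=\frac1{64D^2},\qquad \eta=\frac{\nu}{160},\qquad A=\frac{10^6D^3}{\eta}.
$$

---

**Algorithm 1: Estimation of the coefficient path**

**Step 0 (initialization).** Given a centre $\beta^\circ$, by default $0$, replace $y_t$ by $y_t-x_t^T\beta^\circ$, and add $\beta^\circ$ back to every reported estimate. Let each $\pi_j$ be the mixture of a point mass at $0$, with weight $1-\alpha$, and the uniform distribution on $\mathcal G$. Cut the data into consecutive blocks of four and apply Steps 1–3 to each. An incomplete last block receives Step 1 only.

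**Step 1 (estimate).** Let $\mu_j$ be a median of $\pi_j$. Report $\hat\beta_t=\mu$ at all times of the block.

**Step 2 (scale).** Define
$$
V(\theta)=\sum_{j=1}^p\sum_{b\in\mathcal G}\pi_j(b)\Big\{\frac{(b-\mu_j)^2}{\theta^2}\wedge1\Big\}.
$$
Let $\theta_0$ be the smallest member of $\{\sigma,2\sigma,4\sigma,\dots\}$ with $V(\theta_0)\le1$. With $t$ ranging over the first three times of the block, set
$$
\theta=\theta_0\vee A\max_t|y_t-x_t^T\mu|.
$$

**Step 3 (update).** Let $(x,y)$ be the fourth observation. Put
$$
v_j(b)=\Big[\frac{b-\mu_j}{\theta}\Big]_1,\qquad \bar v_j=\sum_b\pi_j(b)v_j(b),\qquad z_j(b)=v_j(b)-\bar v_j,
$$
$$
g=x\Big[\frac{y-x^T(\mu+\theta\bar v)}{\theta}\Big]_2 .
$$
Let $\pi_j^+$ be the probability distribution
$$
\pi_j^+(b)\ \propto\ \pi_j(b)\big\{1+\eta g_jz_j(b)+\eta^2(g_j^2-8)z_j(b)^2\big\},
$$
and replace $\pi_j$ by $(1-\alpha)\pi_j^++\alpha/|\mathcal G|$.

---

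The mechanism is as follows. Each coordinate sees the errors of the others as extra noise, and $\theta$ measures that noise. When the total error exceeds $\sigma$, the logarithm of the weight on the true vector grows by a constant per block, on average. This holds however large the error is and however many coordinates share it. A change in one coordinate lowers the same quantity by at most $c_u\Lambda$. Hence the total loss is of order $S(\beta)\Lambda$.

The second algorithm turns this cumulative guarantee into one at a prescribed time. It restarts Algorithm 1 on shrinking windows. Put $Q=\lceil e^{\sqrt{\log n}}\rceil$, $R=\lceil24\log n\rceil$, $n_{-1}=0$ and $n_l=4(1+Q+\dots+Q^l)$.

---

**Algorithm 2: Estimation at a given time $t$**

**Step 0.** If $t<4R$, return $\tilde\beta_t=0$. Otherwise let $l^*$ be the largest $l$ with $Rn_l\le t$. Split $\{1,\dots,t\}$ into its $R$ residue classes modulo $R$. In each class, rank the indices backwards from the most recent. Window $l$ consists of the ranks $n_{l-1}+1,\dots,n_l$.

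**Step 1.** In each class, set $b_{l^*+1}=0$. For $l=l^*,\dots,0$, run Algorithm 1 on window $l$, in time order, with centre $b_{l+1}$. Draw an index $i_l$ uniformly from the window, and let $b_l$ be the estimate reported at $i_l$.

**Step 2.** For each of the $R$ vectors $b_0$, find the smallest ball centred at it that contains more than half of them. Return as $\tilde\beta_t$ a vector whose ball has the least radius.

---

The third algorithm uses $\tilde\beta$ as a pilot to remove the unchanged part of the signal, and scans what remains.

---

**Algorithm 3: Estimation of the number and locations of change points**

**Step 0.** Choose positive integers $t_0,d,L$ and a threshold $\lambda$. Set the anchor $r=t_0$.

**Step 1.** Compute $\tilde\beta_r$ and put $g_i=x_i[(y_i-x_i^T\tilde\beta_r)/\sigma]_2$ for $i>r$. Find the first $t\in[r+2L,n]$ such that
$$
\Big\|\sum_{i=t-L+1}^{t}g_i-\sum_{i=r+1}^{r+L}g_i\Big\|_\infty>\lambda .
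$$
If there is none, stop.

**Step 2.** Record $t$ as an estimated change point, set $r=t+d$, and return to Step 1. Denote the recorded times by $\hat\tau_1<\dots<\hat\tau_{\hat N}$.

---

### 2.2 Assumptions

**Condition A (model distributions).** *The variables $x_1,\varepsilon_1,\dots,x_n,\varepsilon_n$ are independent, and $Ex_t=0$. For every unit vector $v$ we have $E(v^Tx_t)^2\le1$, and $v^Tx_t$ has a density bounded by $D\ge1$. Also $P(|\varepsilon_t|\le\sigma)\ge1/2$.*

The distributions may vary with $t$, and the errors need no moments. A centred Gaussian design with covariance eigenvalues in $[\phi,1]$ satisfies the condition with $D=\phi^{-1/2}$. The density bound excludes discrete designs.

**Condition B (size of the entries).** *$\|\beta_t\|_\infty\le B$ for all $t$.*

The bound $B$ enters the statistical results only through $\Lambda$. The next condition is used only for recovering individual change points.

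**Condition C (change parameters).** *(i) The pairs $(x_t,\varepsilon_t)$ are identically distributed, and $E\exp(x_{tj}^2/K^2)\le2$ for all $j$.*

*(ii) For $1\le t<n$, $\beta_{t+1}\ne\beta_t$ exactly when $t\in\{\tau_1<\dots<\tau_N\}$, where $N\ge0$. Each jump has at most $k$ nonzero entries and Euclidean norm at least $\kappa$. With $\tau_{N+1}=n$, we have $\tau_{j+1}-\tau_j\ge\Delta$ for $1\le j\le N$. Finally $\|\beta_1\|_0\le s_0$, where $k,s_0\ge1$.*

Several ingredients of the method come from earlier work.

- Mixing in a uniform distribution is the fixed share rule of Herbster and Warmuth (1998). The polynomial multiplier follows Cesa-Bianchi et al. (2007) and Catoni (2012).
- Priors concentrated near zero were used for sparse aggregation by Dalalyan and Tsybakov (2008) and Gerchinovitz (2013). Their weights do not factor over coordinates.
- Quadratic surrogate losses were used by van Erven and Koolen (2016), and coordinatewise, for moving targets, by Baby and Wang (2022). The latter work is the closest in technique. Its bounds grow with the squared size of the gradient, which in (1.1) involves the norm of $\beta_t$.
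- For constant $\beta_t$, multistage stochastic approximation attains sparse rates (Agarwal et al., 2012; Juditsky et al., 2023).
- Algorithm 2 adapts last iterate arguments (Shamir and Zhang, 2013; Jain et al., 2019) and the median selection rule in Hsu and Sabato (2016).
- Algorithm 3 applies the statistic of Cho et al. (2024) to clipped residuals. As in Kaul et al. (2019), a rough pilot is enough.

What we believe to be new is the combination of a common data driven scale with coordinatewise weights, and the resulting inequality of Lemma 3.2. It replaces the norm of the signal by the noise level.

## 3 Main Results

We begin with the mean of the clipped score.

**Lemma 3.1.** *Let $(x,\varepsilon)$ satisfy Condition A, let $\theta\ge\sigma$, and put $G(e)=E\{x[x^Te+\varepsilon/\theta]_2\}$. Then*

*(i) $\|G(e)\|\le\|e\|\wedge2$ for all $e\in\mathbb R^p$;*

*(ii) $G(e)^Te\ge\nu\|e\|^2$ whenever $\|e\|\le4$.*

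The next lemma is the central step. It says that error in the current estimate forces the weight of any good comparison vector to increase.

**Lemma 3.2.** *Suppose Condition A and take $\beta^\circ=0$. Consider a block with times $t_1<\dots<t_4$, and let $\mathcal F$ be generated by the preceding observations. Let $u_1,\dots,u_4\in\mathcal G^p$ be deterministic, and let $J$ be the set of coordinates on which they are not all equal. Put*
$$
a=\max_i\|u_i-\beta_{t_i}\|,\qquad \Gamma=\sum_{j=1}^p\log\frac{\pi_j^+(u_{4j})}{\pi_j(u_{4j})}.
$$
*Then*
$$
E(\Gamma\mid\mathcal F)\ \ge\ c_m\sum_{i=1}^4\ell(\mu-\beta_{t_i})-68\Big(|J|+\frac{a^2}{\sigma^2}\Big).
$$

Summing over blocks gives an oracle inequality that holds for every coefficient path.

**Theorem 3.1.** *Suppose Condition A. Run Algorithm 1 with a deterministic centre $\beta^\circ$ on the observations at times $t_1<\dots<t_T$, where $T$ is a multiple of four. Let $u_0=\beta^\circ$, and let $u_1,\dots,u_T\in\mathbb R^p$ be any vectors with $\|u_i-\beta^\circ\|_\infty\le2B$. Then*
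$$
E\sum_{i=1}^T\ell(\hat\beta_{t_i}-\beta_{t_i})\le c_m\Big\{\Lambda\sum_{i=1}^T\|u_i-u_{i-1}\|_0+\sum_{i=1}^T\frac{\|u_i-\beta_{t_i}\|^2}{\sigma^2}+\frac Tn\Big\}.
$$

Let $\mathcal B(S)$ be the set of paths that satisfy Condition B and $S(\beta)\le S$.

**Corollary 3.1 (minimax rate).** *(i) Under Condition A, Algorithm 1 applied to the whole sample satisfies*
$$
\sup_{\beta\in\mathcal B(S)}E\sum_{t=1}^n\ell(\hat\beta_t-\beta_t)\le c_m\big\{n\wedge(S+1)\Lambda\big\}.
$$
*(ii) Let $x_t\sim\mathcal N(0,I_p)$, $\varepsilon_t\sim\mathcal N(0,\sigma^2)$, $p\ge4$, $S\ge2$ and $B\ge\sigma$. Every estimator $\check\beta$, computed from the whole sample by any means, satisfies*
$$
\sup_{\beta\in\mathcal B(S)}E\sum_{t=1}^n\ell(\check\beta_t-\beta_t)\ge c_u\,(n\wedge S\log p).
$$

The bounds match up to constants whenever $nB/\sigma$ is at most a fixed power of $p$. In that regime, restricting to causal, one pass, polynomial time estimators costs only a constant factor. The loss is truncated because a coefficient that is large at a single time cannot be identified from the one observation that involves it.

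**Remark 3.1 (gradual change).** Suppose Conditions A and B, let at most $s$ coordinates ever be nonzero, and put $U=\sum_{t\ge2}\|\beta_t-\beta_{t-1}\|_1$. Take $u_1=\beta_1$, and reset a coordinate of $u_t$ to that of $\beta_t$ whenever they differ by more than $q$. This path has at most $s+U/q$ coefficient changes, and $\|u_t-\beta_t\|^2\le sq^2$. Optimizing $q$ in Theorem 3.1 shows that the same algorithm has risk at most $c_m\{(s+1)\Lambda+(ns)^{1/3}(U\Lambda/\sigma)^{2/3}\}$.

For a bound at a single time, define the local rate of change
$$
\rho_t=\frac1n\vee\max_{1\le m\le t}\ \frac1m\sum_{i=t-m+1}^t\|\beta_i-\beta_{i-1}\|_0 .
$$

**Theorem 3.2.** *Suppose Conditions A and B, and let $\omega_n=\exp(c_m\sqrt{\log n})$ with $c_m$ sufficiently large. With probability at least $1-n^{-2}$, Algorithm 2 satisfies*
$$
\ell(\tilde\beta_t-\beta_t)\le\omega_n\Lambda\rho_t\qquad\text{for all }t=1,\dots,n.
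$$

The initial vector contributes only $\|\beta_1\|_0/t$ to $\rho_t$, and $\omega_n=n^{o(1)}$. The pilot is therefore accurate soon after each sparse change, which is what Algorithm 3 needs.

**Theorem 3.3.** *Suppose Conditions A, B and C. Put $M=48\omega_n\Lambda$, and run Algorithm 3 with*
$$
t_0=\lceil Ms_0\rceil,\quad d=\lceil Mk\rceil,\quad L=\Big\lceil c_mk\Big(1\vee\frac{\sigma^2}{\kappa^2}\Big)\log(np)\Big\rceil,\quad\lambda=c_uK\sqrt{L\log(np)},
$$
*where first $c_u$ and then $c_m$ are chosen sufficiently large. Assume either that $N=0$, or that $\tau_1\ge t_0+L$ and $\Delta\ge2L+d$. Then, with probability at least $1-2n^{-2}$,*
$$
\hat N=N\qquad\text{and}\qquad\tau_j<\hat\tau_j\le\tau_j+L\quad\text{for all }j=1,\dots,N.
$$

The initial sparsity is paid for once, in the burn-in $t_0$. Later vectors $\beta_t$ may be fully dense. For weak jumps, where $L\ge d$, the spacing condition reads
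$$
\kappa^2\Delta\ge c_m\sigma^2k\log(np).
$$
This has the form of the single change condition of Cho and Li (2025) in their sparse regime, with the noise variance in place of the response variance. Here it holds for any number of change points.

## 4 Implementation

The grid has at most $1+4B\sqrt n/\sigma$ points. Since $V(\theta)\le16B^2p/\theta^2$, Step 2 of Algorithm 1 examines $O(\Lambda)$ scales. Medians, values of $V$ and updates each cost $O(p|\mathcal G|)$ operations. Algorithm 1 thus uses
$$
O\big(n^{3/2}p\,(1+B/\sigma)\,\Lambda\big)
$$
arithmetic operations and $O(p|\mathcal G|)$ memory. It solves no Lasso problem and inverts no matrix.

One call of Algorithm 2 has the same order of cost, apart from $O(R^2p)$ operations for its last step. Algorithm 3 makes at most $\hat N+1$ such calls and uses $O(np)$ further operations.

Algorithms 1 and 2 need only the bounds $\sigma$, $B$ and $D$. Algorithm 3 also needs $K$, $k$, $s_0$ and $\kappa$. The numerical constants were chosen to keep the proofs short and are far too conservative for practice. We report no simulations.

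## 5 Discussion

The statistical cost of instability in a high dimensional regression is determined by the number of coefficients that change, and this cost can be attained in polynomial time. Segments need not be long enough to support a regression fit.

The estimation rate is sharp in the high dimensional regime, but the detection theorem leaves two gaps. We do not know whether the factor $\omega_n$ can be removed. Also, the localization error $L$ exceeds the order $\sigma^2/\kappa^2$ available for long segments (Xu et al., 2024). When $k$ is comparable to $s$, Theorem 3.3 therefore does not improve on existing results. Our running time is polynomial in $B/\sigma$ rather than in its logarithm. Temporal dependence, discrete or singular designs, and adaptation to $\sigma$ are not covered.

## References

Agarwal, A., Negahban, S. and Wainwright, M. J. (2012). Stochastic optimization and sparse statistical recovery: optimal algorithms for high dimensions. *NeurIPS*.

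Baby, D. and Wang, Y.-X. (2022). Optimal dynamic regret in proper online learning with strongly convex losses and beyond. *AISTATS*.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48.

Cesa-Bianchi, N., Mansour, Y. and Stoltz, G. (2007). Improved second-order bounds for prediction with expert advice. *Machine Learning* 66.

Cho, H., Kley, T. and Li, H. (2024). Detection and inference of changes in high-dimensional linear regression with non-sparse structures. arXiv:2402.06915.

Cho, H. and Li, H. (2025). Covariance scanning for adaptively optimal change point detection in high-dimensional linear models. arXiv:2507.02552.

Dalalyan, A. and Tsybakov, A. B. (2008). Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. *Machine Learning* 72.

Gao, F. and Wang, T. (2022). Sparse change detection in high-dimensional linear regression. arXiv:2208.06326.

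Gerchinovitz, S. (2013). Sparsity regret bounds for individual sequences in online linear regression. *JMLR* 14.

Herbster, M. and Warmuth, M. K. (1998). Tracking the best expert. *Machine Learning* 32.

Hsu, D. and Sabato, S. (2016). Loss minimization and parameter estimation with heavy tails. *JMLR* 17.

Jain, P., Nagaraj, D. and Netrapalli, P. (2019). Making the last iterate of SGD information theoretically optimal. *COLT*.

Juditsky, A., Kulunchakov, A. and Tsyntseus, H. (2023). Sparse recovery by reduced variance stochastic approximation. *Information and Inference* 12.

Kaul, A., Jandhyala, V. K. and Fotopoulos, S. B. (2019). Detection and estimation of parameters in high dimensional multiple change point regression models via $\ell_1/\ell_0$ regularization and discrete optimization. arXiv:1906.04396.

Lee, S., Seo, M. H. and Shin, Y. (2016). The lasso for high dimensional regression with a possible change point. *J. R. Stat. Soc. B* 78.

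Leonardi, F. and Bühlmann, P. (2016). Computationally efficient change point detection for high-dimensional regression. arXiv:1601.03704.

Rinaldo, A., Wang, D., Wen, Q., Willett, R. and Yu, Y. (2021). Localizing changes in high-dimensional regression models. *AISTATS*.

Shamir, O. and Zhang, T. (2013). Stochastic gradient descent for non-smooth optimization: convergence results and optimal averaging schemes. *ICML*.

van Erven, T. and Koolen, W. M. (2016). MetaGrad: multiple learning rates in online learning. *NeurIPS*.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wang, D., Zhao, Z., Lin, K. Z. and Willett, R. (2021). Statistically and computationally efficient change point localization in regression settings. *JMLR* 22.

Xu, H., Wang, D., Zhao, Z. and Yu, Y. (2024). Change point inference in high-dimensional regression models under temporal dependence. *Ann. Statist.* 52.

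## Appendix A: Proofs of Section 3

### Proof of Lemma 3.1

Since $x$ is centred and independent of $\varepsilon$,
$$
G(e)=E\big\{x\big([x^Te+\varepsilon/\theta]_2-[\varepsilon/\theta]_2\big)\big\}.
$$
Clipping is 1-Lipschitz, so the Cauchy–Schwarz inequality gives $|v^TG(e)|\le\|v\|\|e\|$ for every $v$. The definition of $G$ also gives $|v^TG(e)|\le2E|v^Tx|\le2\|v\|$. This proves (i).

For (ii), clipping is monotone, so the integrand of $G(e)^Te$ in the display is nonnegative. By the density bound and independence, the event
$$
\{|\varepsilon|\le\sigma,\ |x^Te|\ge\|e\|/(4D)\}
$$
has probability at least $1/4$. On this event the difference of the clipped terms has absolute value at least $|x^Te|\wedge1\ge\|e\|/(4D)$. Hence $G(e)^Te\ge\|e\|^2/(64D^2)$. $\square$

### Proof of Lemma 3.2

All expectations are conditional on $\mathcal F$. Let $E'$ denote expectation over the fourth observation only, so that $\theta$ is fixed under $E'$. Put
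$$
u=u_4,\quad H=\|(u-\mu)_{J^c}\|,\quad\zeta_j=z_j(u_j),\quad W_j=\sum_b\pi_j(b)z_j(b)^2,\quad W=\sum_jW_j.
$$
Zero is a median of $v_j$ under $\pi_j$, so $\bar v_j^2\le W_j$ by Lemma B.1(ii). Also $W+\|\bar v\|^2=V(\theta)\le V(\theta_0)\le1$. Therefore
$$
\|\bar v\|^2\le W,\qquad V(\theta)\le2W,\qquad\|\zeta\|\le H/\theta+|J|^{1/2}+1.\tag{A.1}
$$

*Step 1: averaging over the update.* The variable $z_j$ has mean zero under $\pi_j$. The normalizing constant of $\pi_j^+$ is therefore $1+\eta^2(g_j^2-8)W_j$. Since $|z_j|\le2$, Lemma B.1(i) and the inequality $\log(1+w)\le w$ give
$$
\Gamma\ge\eta g^T\zeta-\eta^2\sum_j(g_j^2+16)\zeta_j^2+\eta^2\sum_j(8-g_j^2)W_j .
$$
Put $e=(\beta_{t_4}-\mu)/\theta-\bar v$. Then $E'g=G(e)$ and $E'g_j^2\le4$, so
$$
E'\Gamma\ge\eta G(e)^T\zeta-20\eta^2\|\zeta\|^2+4\eta^2W.\tag{A.2}
$$
In particular, Lemma 3.1(i) gives
$$
E'\Gamma\ge-2\eta\|\zeta\|-20\eta^2\|\zeta\|^2.\tag{A.3}
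$$

*Step 2: the scale is rarely too small.* Suppose $H>2a$. Then $\|\beta_{t_i}-\mu\|\ge\|u_i-\mu\|-a\ge H/2$ for each $i$. The three residuals in Step 2 of the algorithm are thus independent, with densities bounded by $2D/H$. For $w\ge1$ it follows that $P(\theta<H/w)\le\{4D/(Aw)\}^3$. Integrating,
$$
E\Big\{\frac{H^2}{\theta^2}\mathbf 1[\theta<H]\Big\}\le\Big(\frac{4D}{A}\Big)^3\Big(1+\int_1^\infty\frac{2\,dw}{w^2}\Big)=\frac{192D^3}{A^3}.\tag{A.4}
$$

*Step 3: blocks with $J\neq\emptyset$ or $a>\sigma/2$.* By (A.3) and (A.1),
$$
E'\Gamma\ge-1-\|\zeta\|^2\ge-(4+3|J|+3H^2/\theta^2).
$$
If $H\le2a$, then $H^2/\theta^2\le4a^2/\sigma^2$. Otherwise $E(H^2/\theta^2)\le2$ by (A.4). Hence $E\Gamma\ge-(10+3|J|+12a^2/\sigma^2)$. In the present case $1\le|J|+4a^2/\sigma^2$, and the four losses sum to at most $4$. The claim follows with any $c_m\le1$.

*Step 4: blocks with $J=\emptyset$ and $a\le\sigma/2$.* Now $H=\|u-\mu\|$.

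Suppose first that $\theta\ge H$. No coordinate of $(u-\mu)/\theta$ is clipped, so $\zeta=(u-\mu)/\theta-\bar v$. Thus $\|\zeta-e\|\le a/\theta$ and $\|e\|\le4$. Lemma 3.1 gives
$$
G(e)^T\zeta\ge\nu\|e\|^2-\frac{a\|e\|}{\theta}\ge\frac\nu2\|e\|^2-\frac{a^2}{2\nu\theta^2}\ge\frac\nu4\|\zeta\|^2-\frac{a^2}{\nu\sigma^2}.
$$
The last step uses $\|e\|^2\ge\|\zeta\|^2/2-a^2/\theta^2$. We have $\eta\nu/4=40\eta^2$, and $H^2/\theta^2\le2\|\zeta\|^2+2W$ by (A.1). So (A.2) yields
$$
E'\Gamma\ge20\eta^2\|\zeta\|^2+4\eta^2W-\frac{a^2}{\sigma^2}\ge\eta^2\Big\{\frac{H^2}{\theta^2}+V(\theta)\Big\}-\frac{a^2}{\sigma^2}.
$$

If instead $\theta<H$, then $\|\zeta\|\le2H/\theta$, and (A.3) gives $E'\Gamma\ge-5\eta H^2/\theta^2$.

Put $Y=\{(H^2/\theta^2)\wedge1\}+V(\theta)$, so that $0\le Y\le2$. The two cases combine to give
$$
E'\Gamma\ge\eta^2Y-\frac{a^2}{\sigma^2}-6\eta\frac{H^2}{\theta^2}\mathbf 1[\theta<H].\tag{A.5}
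$$

It remains to bound $EY$ from below. Write $\ell_0=\ell(u-\mu)=H^2/(H\vee\sigma)^2$. By Chebyshev's inequality and independence, each of the three residuals has absolute value at most $2(H+a)+\sigma\le4(H\vee\sigma)$ with probability at least $3/8$. So, with probability at least $(3/8)^3>1/19$,
$$
\theta\le\theta_0\vee4A(H\vee\sigma).
$$
On this event there are two possibilities.

- If $\theta\le4A(H\vee\sigma)$, then $Y\ge\ell_0/(16A^2)$.
- Otherwise $\theta=\theta_0>\sigma$. Minimality of $\theta_0$ gives $Y\ge V(\theta_0)\ge V(\theta_0/2)/4>1/4$.

Hence $EY\ge\ell_0/(304A^2)$.

The event $\theta<H$ is possible only if $H>\sigma$. In that case $\ell_0=1$ and $H>2a$, so (A.4) applies. By (A.5) and the choice of $A$,
$$
E\Gamma\ge\Big(\frac{\eta^2}{304A^2}-\frac{1152\,\eta D^3}{A^3}\Big)\ell_0-\frac{a^2}{\sigma^2}\ge\frac{\eta^2}{608A^2}\,\ell_0-\frac{a^2}{\sigma^2}.
$$
Finally, $\ell(\mu-\beta_{t_i})\le2\ell_0+2a^2/\sigma^2$ for each $i$. The claim follows with $c_m=\eta^2/(4864A^2)$. $\square$

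### Proof of Theorem 3.1

Subtracting the centre, we may assume $\beta^\circ=0$. Write $S_u=\sum_i\|u_i-u_{i-1}\|_0$.

Round each entry of each $u_i$ towards zero to the grid $\mathcal G$. This does not increase $S_u$. Since $\|u_i\|_0\le S_u$, the squared rounding errors sum to at most $TS_u\sigma^2/n\le S_u\sigma^2$. It therefore suffices to treat $u_i\in\mathcal G^p$.

Let $u^{(r)}=u_{4r}$, and let $\Gamma_r$ be the quantity in Lemma 3.2 for block $r$. With the weights held at the start of that block, define
$$
\Phi_r=-\sum_j\log\pi_j\big(u_j^{(r)}\big).
$$
Then $\Phi_r-\Gamma_r=-\sum_j\log\pi_j^+(u_j^{(r)})$, and every term of this sum is nonnegative.

The next weights are at least $(1-\alpha)\pi_j^+$, and also at least $\alpha/|\mathcal G|$. Use the first bound on coordinates where $u^{(r+1)}$ and $u^{(r)}$ agree, and the second on the others. As $-\log(1-\alpha)\le2\alpha$, we obtain
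$$
\Phi_{r+1}\le\Phi_r-\Gamma_r+2\alpha p+\|u^{(r+1)}-u^{(r)}\|_0\log(|\mathcal G|/\alpha).
$$
Similarly, $\Phi_1\le2\alpha p+\|u^{(1)}\|_0\log(|\mathcal G|/\alpha)$. Summing, and using $\Phi_{T/4}-\Gamma_{T/4}\ge0$, we get the pathwise bound
$$
\sum_{r=1}^{T/4}\Gamma_r\le\frac{T}{2n}+c_u\Lambda S_u .
$$

Now take expectations and apply Lemma 3.2 to every block. The sizes of the sets $J$ sum to at most $S_u$. The values of $a^2$ sum to at most $\sum_i\|u_i-\beta_{t_i}\|^2$. This proves the theorem. $\square$

### Proof of Corollary 3.1

For (i), take $u_t=\beta_t$ in Theorem 3.1. An incomplete last block adds at most $3$ to the loss, and the total loss never exceeds $n$.

For (ii), put $r=n\wedge\lfloor S/2\rfloor$, $m=\lfloor n/r\rfloor$ and $h^2=\sigma^2\{1\wedge(\log p)/(8m)\}$. Divide the first $rm$ times into $r$ blocks of length $m$. On block $i$, let $\beta_t$ be $h$ times the $I_i$-th coordinate vector, where the $I_i$ are independent and uniform on $\{1,\dots,p\}$. Set $\beta_t=0$ afterwards. Every such path belongs to $\mathcal B(S)$.

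Data outside block $i$ are independent of $I_i$ and of that block. The Kullback–Leibler divergence between the laws of block $i$ under two values of $I_i$ is $mh^2/\sigma^2\le(\log p)/8$. By Lemma B.2(i), any estimator of $I_i$ errs with probability at least $3/8$.

For $t$ in block $i$, apply this to the index of the candidate vector nearest to $\check\beta_t$. An error forces $\|\check\beta_t-\beta_t\|^2\ge h^2/2$. The Bayes risk is therefore at least
$$
\frac{3\,rm\,h^2}{16\sigma^2}\ge\frac3{16}\Big(\frac n2\wedge\frac{r\log p}{8}\Big)\ge c_u(n\wedge S\log p).\qquad\square
$$

### Proof of Theorem 3.2

Fix $t$. If $t<4R$, then $\ell(\tilde\beta_t-\beta_t)\le\mathbf 1[\beta_t\ne0]\le t\rho_t\le4R\rho_t$, which suffices. So let $t\ge4R$, and fix one residue class. Put $i_{l^*+1}=0$ and $E_l=E\ell(b_l-\beta_{i_l})$, so that $E_{l^*+1}=0$.

Condition on $(b_{l+1},i_{l+1})$, which is independent of the data in window $l$. Apply Theorem 3.1 on that window to the path
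$$
u_i=b_{l+1}+\beta_i-\beta_{i_{l+1}}.
$$
Its entries are within $2B$ of the centre, and $u_i-\beta_i=b_{l+1}-\beta_{i_{l+1}}$ throughout the window.

We have $t-i_{l+1}<Rn_{l+1}\le8RQ^{l+1}$. For $l=l^*$ this follows from the maximality of $l^*$. Hence the path, started from the centre, has at most $8RQ^{l+1}\rho_t$ coefficient changes. The window has $4Q^l$ elements and $i_l$ is uniform on it. Thus, for some $C\ge1$ depending only on $D$,
$$
E\{\ell(b_l-\beta_{i_l})\mid b_{l+1},i_{l+1}\}\le C\Big\{3RQ\Lambda\rho_t+\frac{\|b_{l+1}-\beta_{i_{l+1}}\|^2}{\sigma^2}\Big\}.
$$
The left side is at most one, so the last term may be truncated at one. Therefore $E_l\le C(E_{l+1}+3RQ\Lambda\rho_t)$, and
$$
E_0\le3(l^*+1)C^{l^*+1}RQ\Lambda\rho_t .
$$

Since $Q^{l^*}\le n$, we have $l^*\le\sqrt{\log n}$. Also $i_0>t-4R$, so $\beta_{i_0}\ne\beta_t$ implies $4R\rho_t\ge1$. Consequently,
$$
E\ell(b_0-\beta_t)\le E_0+4R\rho_t\le\omega_n\Lambda\rho_t/36,
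$$
provided the constant in $\omega_n$ is large enough.

Put $h^2=\sigma^2\omega_n\Lambda\rho_t/9$. If $h\ge\sigma$, there is nothing to prove. Otherwise Markov's inequality gives $P(\|b_0-\beta_t\|>h)\le1/4$. The $R$ classes are independent. By Hoeffding's inequality, more than half of their outputs lie within $h$ of $\beta_t$, except with probability $e^{-R/8}\le n^{-3}$.

On that event, the ball selected in Step 2 has radius at most $2h$ and contains one of these outputs. Hence $\|\tilde\beta_t-\beta_t\|\le3h$. A union bound over $t$ completes the proof. $\square$

### Proof of Theorem 3.3

Generate $\tilde\beta_r$ for every $r\le n$. It is independent of the observations after time $r$. Given $\tilde\beta_r$, the vectors $g_i$, $i>r$, are independent and satisfy $|g_{ij}|\le2|x_{ij}|$.

Apply Lemma B.2(ii), with a union bound over anchors, windows and coordinates. With probability at least $1-n^{-2}$, every sum of $L$ consecutive $g_i$, for every anchor, is within $\lambda/2$ of its conditional mean in the sup norm. We work on this event and on the event of Theorem 3.2.

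*No false alarms.* If all the times $r+1,\dots,t$ lie in one segment, the two sums in Step 1 have the same conditional mean, by Condition C(i). There is then no alarm at $t$. This settles the case $N=0$.

*Accuracy of the pilot.* Let $N\ge1$. Consider an anchor $r\ge t_0$ with $r+L\le\tau_j$, where either $j=1$ or $r\ge\tau_{j-1}+d$. The last $m$ times up to $r$ contain no jump if $m<d$, and at most $1+m/\Delta$ jumps otherwise. The initial vector is counted only when $m=r$. Hence
$$
\rho_r\le\frac1n\vee\Big(\frac kd+\frac k\Delta+\frac{s_0}{r}\Big)\le\frac3M .
$$
Theorem 3.2 now gives $\|\tilde\beta_r-\beta_r\|\le\sigma/4$.

*Detection.* Let $\delta=\beta_{\tau_j+1}-\beta_{\tau_j}$. Let $\gamma$ be the conditional mean of $g_i$ just after this change minus its conditional mean just before. With $\xi=\{\varepsilon+x^T(\beta_r-\tilde\beta_r)\}/\sigma$,
$$
\delta^T\gamma=E\big\{x^T\delta\,\big([\xi+x^T\delta/\sigma]_2-[\xi]_2\big)\big\},
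$$
where the expectation is over an independent pair $(x,\varepsilon)$. The integrand is nonnegative. Consider the event
$$
|\varepsilon|\le\sigma,\qquad|x^T(\beta_r-\tilde\beta_r)|\le\sigma/2,\qquad|x^T\delta|\ge\|\delta\|/(4D).
$$
Its probability is at least $\frac12(1-\frac14-\frac12)=\frac18$, and $|\xi|\le3/2$ on it. Thus
$$
\delta^T\gamma\ge\frac{\|\delta\|\,\{1\wedge\|\delta\|/\sigma\}}{128D^2}.
$$
Since $\|\delta\|_1\le\sqrt k\,\|\delta\|$, it follows that
$$
\|\gamma\|_\infty\ge\frac{1\wedge\kappa/\sigma}{128D^2\sqrt k}.
$$

The choice of $L$ ensures $L\|\gamma\|_\infty>2\lambda$. The time $\tau_j+L$ lies in $[r+2L,\tau_{j+1}]$, and the statistic there exceeds $\lambda$. The first alarm therefore falls in $(\tau_j,\tau_j+L]$.

*Induction.* The next anchor $r'=\hat\tau_j+d$ satisfies $r'\ge\tau_j+d$ and $r'+L\le\tau_j+2L+d\le\tau_{j+1}$. The first anchor satisfies $t_0+L\le\tau_1$ by assumption. So the argument applies in turn to $j=1,\dots,N$, and no alarm occurs in the last segment. $\square$

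## Appendix B: Auxiliary results

**Lemma B.1.** *(i) For $\xi\in\mathbb R$, $|z|\le2$ and $0<\eta\le1/10$, the number $1+\xi+\xi^2-8\eta^2z^2$ is positive, and its logarithm is at least $\xi-\xi^2-16\eta^2z^2$.*

*(ii) If $0$ is a median of a square integrable variable $X$, then $(EX)^2\le\operatorname{Var}(X)$.*

*Proof.* For $\xi\ge-1/2$, differentiation gives $\log(1+\xi)\ge\xi-\xi^2$. For $\xi<-1/2$, we have $\xi-\xi^2<-3/4<\log(3/4)$. Since $1+\xi+\xi^2\ge3/4$, in both cases $\log(1+\xi+\xi^2)\ge\xi-\xi^2$.

Put $w=32\eta^2z^2/3$, which is at most $1/2$. Then
$$
1+\xi+\xi^2-8\eta^2z^2\ge(1+\xi+\xi^2)(1-w),
$$
and $\log(1-w)\ge-3w/2$. This proves (i).

For (ii), a median minimizes the mean absolute deviation, so $|EX|\le E|X|\le E|X-EX|\le\operatorname{Var}(X)^{1/2}$. $\square$

The last two statements are standard. The first is Fano's inequality, and the second follows from Theorem 2.6.2 and Lemma 2.6.8 of Vershynin (2018).

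**Lemma B.2.** *(i) Let $I$ be uniform on $p\ge2$ values. Suppose that the laws of the data given $I$ have pairwise Kullback–Leibler divergences at most $\mathcal K$. Then every estimator of $I$ errs with probability at least $1-(\mathcal K+\log2)/\log p$.*

*(ii) If $X_1,\dots,X_L$ are independent and $E\exp(X_i^2/K_0^2)\le2$, then for every $w>0$,*
$$
P\Big(\Big|\sum_{i=1}^L(X_i-EX_i)\Big|>w\Big)\le2\exp\Big(-\frac{c_uw^2}{LK_0^2}\Big).
$$
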